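\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qn}[thm]{Question}
\newtheorem*{claim*}{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}

\title{Chromatic number from local considerations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1962 Erd\H{o}s raised the following problem. How large can the chromatic number of an $n$-vertex graph be if any $m$ of its vertices induce a $k$-colourable subgraph? He showed that for $k\ge 3$ it can be arbitrarily large even when $m$ is linear in $n$. In this range no upper bound with a better exponent than the trivial $k\lceil n/m\rceil$ seems to have been known.

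We prove an upper bound of $(n/m)^{1-\frac1{k-1}+o(1)}$ for every $k\ge3$. The proof builds on an idea of Buci\'c and Sudakov, who used expansion of independent sets to find forbidden subgraphs which appear earlier than cliques.

We also show that this exponent is the correct one for every $k\ge 10^4$, provided $n/m$ does not grow too quickly. This determines the exponent in the linear range of Erd\H{o}s' problem for all large $k$. The main step is a colouring theorem for graphs of large girth which holds up to the optimal average degree of $2(k-1)$.
\end{abstract}

\section{Introduction}

This paper concerns a classical local-to-global question about graph colouring. If all small subgraphs of a graph can be coloured with $k$ colours, how many colours might the whole graph need? Let us write $\chi_m(G)$ for the largest chromatic number of a subgraph of $G$ with at most $m$ vertices, and $f(m,k,n)$ for the largest chromatic number of an $n$-vertex graph with $\chi_m(G)\le k$. The problem of estimating this function was raised by Erd\H{o}s \cite{erdos} in 1962. See \cite{linial} for a survey of questions of this type and \cite{AB,KST} for a variant in which one considers balls of bounded radius.

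For $k=2$, a theorem of Kierstead, Szemer\'edi and Trotter \cite{KST} shows that $f$ is bounded once $m$ is a fixed power of $n$. Erd\H{o}s discovered that the situation for $k\ge 3$ is very different. For every $t$ there is an $\eps>0$ and there are arbitrarily large $n$-vertex graphs of chromatic number at least $t$ in which any $\eps n$ vertices are $3$-colourable. More precisely, he showed that $f(m,3,n)\ge \Omega\big((n/m)^{1/3}/\log (n/m)\big)$. For large $m$ his only upper bound was $f(m,k,n)\le k\lceil n/m\rceil$, obtained by splitting the vertices into sets of size at most $m$. He expected this to be far from the truth, and left open how much the exponent $1/3$ can be improved.

Later progress concerned the lower bound. Krivelevich \cite{kriv} connected it to the number of edges in colour-critical graphs and proved $f(\sqrt n,3,n)\ge n^{6/31-o(1)}$. Kostochka and Yancey \cite{KY} improved this to $n^{1/5-o(1)}$. In general their theorem on critical graphs gives the exponent $1-\frac{2k}{(k+2)(k-1)}$ in terms of $n/m$, which equals $2/5$ for $k=3$. For linear $m$ and large $k$ one can use a theorem of Kostochka and Stiebitz \cite{KS} instead, which gives $1-\frac{1+o(1)}{k}$. In the other direction, colouring neighbourhoods as in the algorithm of Wigderson \cite{wig} gives $f(m,k,n)\le n^{1-\frac1{k-1}+o(1)}$ as $m\to\infty$. This says nothing when $m$ is linear, and we are not aware of any improvement on the exponent of the trivial bound in that range. Our first result provides one for every $k$.

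\begin{thm}\label{thm:upper}
For every $k\ge 3$ and $\eps>0$ there is a $C$ such that, whenever $C\le m\le n$,
$$f(m,k,n)\le C\left(\frac nm\right)^{1-\frac1{k-1}+\eps}.$$
\end{thm}

For example, this gives $f(\sqrt n,3,n)\le n^{1/4+o(1)}$, where both earlier bounds give about $\sqrt n$. The closest result we know of is due to Atserias and Dalmau \cite{AD}. They obtained $\chi(G)\le O(\sqrt{n/m})$ for graphs which pass the consistency test of width $m$ for $3$-colouring. This is a stronger hypothesis than $\chi_m(G)\le 3$, as it asks for a compatible system of colourings of the $m$-sets.

Our starting point is the work of Buci\'c and Sudakov \cite{BS} on the corresponding problem for independent sets. Earlier bounds for that problem only used the fact that a certain clique is forbidden. Their idea was that other forbidden graphs, the simplest being the Moser spindle, are forced sooner, and that one can find them by passing to subsets in which all independent sets expand. We follow the same plan. In our setting the host graph may have large girth, so the forbidden subgraph we build has to be large, and the role of a single vertex in their argument is played by a whole colour class.

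Our second result shows that the exponent in Theorem \ref{thm:upper} is correct for large $k$.

\begin{thm}\label{thm:lower}
For every $k\ge 10^4$ there is a $c>0$ such that, whenever $2\le n/m\le e^{c\sqrt{\log n}}$,
$$f(m,k,n)\ge c\,\frac{(n/m)^{1-\frac1{k-1}}}{\log (n/m)}.$$
\end{thm}

Let $\eps_k(t)$ be the supremum of those $\eps$ for which there are arbitrarily large graphs $G$ with $\chi(G)\ge t$ and $\chi_{\eps|G|}(G)\le k$. Erd\H{o}s' theorem says that this quantity is positive. The two theorems above determine its behaviour.

\begin{cor}
For every $k\ge 10^4$ we have $\eps_k(t)=t^{-\frac{k-1}{k-2}+o(1)}$ as $t\to\infty$.
\end{cor}

We stress that we do not have a matching lower bound for $3\le k<10^4$. In particular, for $k=3$ the exponent remains between $2/5$ and $1/2$.

As in \cite{BS,erdos,kriv}, our examples are random graphs, and the task reduces to an extremal question about density. How dense must a subgraph be in order not to be $k$-colourable? To match Theorem \ref{thm:upper} we need to colour subgraphs of average degree up to $2(k-1)$. For bipartite graphs, Alon and Tarsi \cite{AT} showed that this bound on the density of all subgraphs even guarantees $k$-choosability. Large girth is not a substitute for being bipartite, since Alon, Kostochka, Reiniger, West and Zhu \cite{AKRWZ} constructed graphs of any girth which satisfy this bound and are not $k$-colourable. We show that one further condition, which is easy to check in random graphs, rules out such examples.

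\begin{thm}\label{thm:sparse}
For every $k\ge 10^4$ there is a $C$ such that the following holds for all $M\ge 2$. Let $H$ be a graph of girth at least $C\log M$ such that $e(H')\le (k-1)|H'|$ for every subgraph $H'$, and such that every subgraph with at most $2|H|/M$ vertices is $3$-colourable. Then $H$ is $k$-colourable.
\end{thm}

\textbf{Organisation.} We prove Theorem \ref{thm:upper} in Section \ref{sec:upper}. In Section \ref{sec:lower} we first deduce Theorem \ref{thm:lower} from Theorem \ref{thm:sparse} and then prove the latter. Section \ref{sec:conc} contains some open problems and a summary of the bounds.

\textbf{Notation.} We write $|G|$, $e(G)$ and $\alpha(G)$ for the number of vertices, the number of edges and the independence number of $G$. For a set of vertices $A$, we write $G[A]$ for the subgraph it induces and $N(A)$ for the set of vertices with a neighbour in $A$. A colouring always means a proper colouring. Logarithms are natural unless a base is given. Implied constants never depend on $m$, $n$ or $M$.

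\section{From local to global chromatic number}\label{sec:upper}

Throughout this section we write $s=n/m$. Theorem \ref{thm:upper} follows from a statement about independent sets.

\begin{prop}\label{prop:ind}
For every $k\ge 3$ and $0<\eps<\frac1{k-1}$ there is a $C$ such that, if $m,s\ge C$, then any $n$-vertex graph $G$ with $\chi_m(G)\le k$ has $\alpha(G)\ge ms^{\frac1{k-1}-\eps}$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
We may assume that $\gamma=\frac1{k-1}-\eps$ is positive. Remove largest independent sets from $G$ for as long as at least $Cm$ vertices remain. While the number of remaining vertices lies in $[2^jm,2^{j+1}m)$, each set we remove has size at least $2^{j\gamma}m$. So there are at most $2^{j(1-\gamma)}+1$ such steps. Summing over $0\le j\le\log_2 s$ gives $O(s^{1-\gamma})$ independent sets. What is left can be coloured with $k\lceil C\rceil$ colours.
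\end{proof}

Let us describe the idea behind Proposition \ref{prop:ind} when $k=3$. Suppose that $\alpha(G)$ is a little smaller than $m\sqrt s$. We may then assume that independent sets expand by a factor a little larger than $\sqrt s$. Take a set $X$ of about $m$ vertices and any $3$-colouring of it. The largest colour class has a neighbourhood $U$ which is much larger than $\alpha(G)$, and only two colours are available on $U$. Inside $U$ independent sets still expand by a small power of $s$. If $X$ has many vertices in $U$, this lets us join two of them having the same colour by a short odd walk in $U$. The colouring does not extend to this walk.

The difficulty is that $X$ has exponentially many colourings and we can only afford about $m$ walks. We get around this by running the argument for any bounded number of colourings at once, and by showing that this is enough to deal with all of them.

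\subsection{Expansion and hitting sets}

We say that a set $U$ of vertices is \emph{$t$-expanding} if $|N(I)\cap U|\ge t|I|$ for every independent set $I\subseteq U$. The first lemma is the expansion argument of Buci\'c and Sudakov \cite{BS}.

\begin{lem}\label{lem:exp}
For any $t>0$, every set $U$ of vertices of $G$ has a $t$-expanding subset $U'$ with $|U\setminus U'|\le (t+1)\alpha(G)$.
\end{lem}
\begin{proof}
Let $I_0\subseteq U$ be a maximal independent set subject to $|N(I_0)\cap U|\le t|I_0|$, noting that the empty set satisfies this condition. Put $U'=U\setminus(I_0\cup N(I_0))$. If an independent set $I\subseteq U'$ had $|N(I)\cap U'|<t|I|$, then $I_0\cup I$ would contradict the maximality of $I_0$.
\end{proof}

The second is a form of the usual argument for finding short odd cycles, see \cite{EFRS}.

\begin{lem}\label{lem:walk}
Let $U$ be $t$-expanding and let $A\subseteq U$ satisfy $t^\ell|A|>\alpha(G)$. Then $G[U]$ contains a walk of odd length at most $2\ell+1$ with both ends in $A$.
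\end{lem}
\begin{proof}
Let $A_0=A$ and $A_{i+1}=N(A_i)\cap U$. If $A_0,\dots,A_\ell$ were all independent, we would have $|A_\ell|\ge t^\ell|A|>\alpha(G)$. So some $A_i$ with $i\le \ell$ contains an edge. Tracing both of its ends back to $A$ gives a walk of length $2i+1$.
\end{proof}

We will need an upper bound on the number of short walks. It comes from the next lemma, which uses the method of Kleitman and Winston \cite{KW}.

\begin{lem}\label{lem:deg}
If $s$ is large enough in terms of $k$, then any $n$-vertex graph $G$ with $\chi_m(G)\le k$ has an induced subgraph with at least $n/(20k)$ vertices and maximum degree at most $s^2$.
\end{lem}
\begin{proof}
If $m\le s$, then $n\le s^2$ and we can take $G$ itself. So let $m>s$, put $R=n/(20k)$ and suppose that there is no such subgraph. Fix an order of the vertices.

Given an independent set $I$, start with $A=V(G)$ and $P=\emptyset$. While $|A|\ge R$, let $v$ be the first vertex of degree more than $s^2$ in $G[A]$. If $v\notin I$, delete $v$ from $A$. If $v\in I$, move $v$ from $A$ to $P$ and delete its neighbours from $A$. At the end $I\subseteq P\cup A$ and $|P|\le n/s^2=m/s$. Moreover, $A$ is determined by $P$, since running the process with $P$ in place of $I$ gives the same outcome. Hence every independent set is contained in one of at most
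$$\sum_{i\le m/s}\binom ni\le (es^2)^{m/s}\le 2^{m/k}$$
sets, each of size at most $R+m/s\le 2R$.

Let $r=\lceil m/k\rceil$. By the above, the proportion of $r$-sets which are independent is at most $2^r(2R/n)^r=(5k)^{-r}$. On the other hand, every $m$-set contains an independent $r$-set, so this proportion is at least $1/\binom mr\ge (ek)^{-r}$. This is a contradiction.
\end{proof}

The last lemma is what takes us from a bounded number of colourings to all of them. It combines the moment computation behind dependent random choice \cite{FS} with the standard reweighting method for finding hitting sets, see \cite{clarkson}.

\begin{lem}\label{lem:hit}
Let $J,y,N$ be positive integers and let $\F$ be a family of at most $N$ subsets of a finite set $\Omega$. Suppose that any $J$ members of $\F$, not necessarily distinct, have at least $2y$ elements in common. Then there is a set $Y\subseteq \Omega$ which contains at least $y$ elements of every member of $\F$ and satisfies
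$$|Y|\le 2(y+\log N)(|\Omega|/y)^{1/J}+1.$$
\end{lem}
\begin{proof}
Let $\theta=(y/|\Omega|)^{1/J}$. We build $Y$ one element at a time. Call $F\in\F$ \emph{active} if $|F\cap Y|<y$, and in this case give it the weight $e^{-|F\cap Y|}$. Let $\Phi$ be the total weight of the active members.

Suppose that some member is active. Choose an active member at random with probability proportional to its weight, and let $p_\omega$ be the probability that it contains $\omega$. Any $J$ active members have at least $y$ common elements outside $Y$. Considering $J$ independent choices, we get $\sum_{\omega\notin Y}p_\omega^J\ge y$. So $p_\omega\ge\theta$ for some $\omega\notin Y$. Adding this element to $Y$ multiplies $\Phi$ by at most $1-(1-1/e)\theta\le e^{-\theta/2}$.

Initially $\Phi\le N$, and $\Phi>e^{-y}$ for as long as some member is active. So the process stops after at most $2(y+\log N)/\theta+1$ steps.
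\end{proof}

\subsection{Finding a small subgraph which is not $k$-colourable}

\begin{proof}[Proof of Proposition \ref{prop:ind}]
Let $x=s^{1/(k-1)}$ and $\ell=\lceil 2/\eps\rceil$. Suppose that $\alpha=\alpha(G)<ms^{-\eps}x$. We will find a subgraph on at most $m$ vertices which is not $k$-colourable.

We first deal with the easy case $m<s^\eps$. Here $\alpha<x$ and $n=s^\eps\cdot ms^{-\eps}x\cdot x^{k-2}>s^\eps\alpha^{k-1}$. By Tur\'an's theorem, any set $U$ of at least $2\alpha$ vertices contains a vertex with at least $|U|/(2\alpha)$ neighbours in $U$. Applying this $k-2$ times, we find a clique of size $k-2$ with at least $2^{-k}s^\eps\alpha$ common neighbours. By Lemma \ref{lem:exp}, these contain a non-empty $s^{\eps/2}$-expanding set. Since $s^{\eps\ell/2}\ge s>\alpha$, Lemma \ref{lem:walk} applied to a single vertex gives a closed odd walk of length at most $2\ell+1$ in this set. Together with the clique, it forms a subgraph on fewer than $k+2\ell\le m$ vertices which is not $k$-colourable.

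From now on $m\ge s^\eps$. Let $\mu=\lfloor ms^{-\eps}\rfloor\ge ms^{-\eps}/2$, so that
$$\alpha<2x\mu \qquad\text{and}\qquad s^\eps x^{k-1}\mu\le n\le s^2\mu.$$
By Lemma \ref{lem:deg} we may replace $G$ by an induced subgraph with at least $n/(20k)$ vertices and maximum degree at most $s^2$. We keep the values of $n$ and $\alpha$ unchanged.

By a \emph{$J$-tuple on $X$} we mean a sequence $\phi=(\phi_1,\dots,\phi_J)$ of $k$-colourings of $G[X]$. A set $U\subseteq V(G)$ is \emph{$i$-restricted} by $\phi$ if there are sets $S_1,\dots,S_J$, each consisting of $i$ colours, such that
\begin{equation}\label{eq:res}
S_h\subseteq \phi_h(N(u)\cap X)\qquad\text{for all } 1\le h\le J
\end{equation}
holds for every $u\in U$. So any colouring which extends $\phi_h$ has to avoid $S_h$ on $U$. Let $t_i=s^\eps x^{k-2-i}$.

\begin{claim*}
Let $0\le i\le k-2$, $J\ge 1$ and $\delta>0$. There is a $c=c(k,i,J,\delta)>0$ such that, for large $s$, some set $X$ of at most $s^\delta\mu$ vertices has the following property. For every $J$-tuple on $X$ there is an $i$-restricted and $ct_i$-expanding set $U$, and a set $A\subseteq U\cap X$ of size at least $3\mu$ on which each of the $J$ colourings is constant.
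\end{claim*}

\begin{proof}
We use induction on $i$. Let $J'=\lceil 8/\delta\rceil$. We first find a constant $c'>0$ and a set $X'$ of at most $s^{\delta/2}\mu$ vertices such that
\begin{equation}\label{eq:large}
\text{every $JJ'$-tuple on $X'$ has an $i$-restricted set of size at least $c't_ix\mu$.}
\end{equation}
For $i=0$ we take $X'=\emptyset$ and $c'=1/(20k)$, as $V(G)$ is $0$-restricted. For $i\ge 1$ we take the set and the constant given by the claim for $i-1$, $JJ'$ and $\delta/2$. Given a tuple, let $U$ and $A$ be the corresponding sets. The set $A$ is independent, so $|N(A)\cap U|\ge c't_{i-1}\mu=c't_ix\mu$. Since $A\subseteq U\cap X'$, the colour which $\phi_h$ gives to $A$ is not in $S_h$. Adding this colour to $S_h$ for each $h$ shows that $N(A)\cap U$ is $i$-restricted. This proves \eqref{eq:large}.

Let $c=c'/(8J')$ and $t=ct_i$, so that $t\ge1$ for large $s$. For a $J$-tuple $\phi$ on $X'$ and a sequence $S=(S_1,\dots,S_J)$ of sets of $i$ colours, let $U(\phi,S)$ be the set of all vertices $u$ satisfying \eqref{eq:res} with $X'$ in place of $X$. By Lemma \ref{lem:exp} we can fix a $t$-expanding subset $U'(\phi,S)$ which misses at most $(t+1)\alpha\le 4tx\mu$ of these vertices. Put
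$$F(\phi)=\bigcup_S U'(\phi,S).$$

Consider any $J'$ such tuples and concatenate them into one $JJ'$-tuple. The set given by \eqref{eq:large} is contained in some $U(\phi,S)$ for each of our $J'$ tuples $\phi$. So the $J'$ corresponding sets $F(\phi)$ have at least
$$c't_ix\mu-4J'tx\mu=c't_ix\mu/2$$
vertices in common. For large $s$ this is at least $2y$, where $y=3\mu(2^kk)^J$. There are at most $k^{J|X'|}$ tuples, and $|G|/y\le s^2$. Hence Lemma \ref{lem:hit}, applied with $J'$ in place of $J$, gives a set $Y$ which contains at least $y$ vertices of each $F(\phi)$ and has size
$$|Y|\le 2(y+J|X'|\log k)s^{2/J'}+1=O(s^{3\delta/4}\mu).$$

Let $X=X'\cup Y$, which has size at most $s^\delta\mu$ for large $s$. Take any $J$-tuple on $X$ and let $\phi$ be its restriction to $X'$. There are at most $2^{kJ}$ choices for $S$, so one of the sets $U=U'(\phi,S)$ contains at least $3\mu k^J$ vertices of $Y$. This set is $i$-restricted and $t$-expanding. By the pigeonhole principle, each of the $J$ colourings is constant on some common set of $3\mu$ of these vertices.
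\end{proof}

Let $X$ be given by the claim with $i=k-2$, $J=\lceil 3(4\ell+5)/\eps\rceil$ and $\delta=\eps/3$. Let $\Omega$ be the set of all walks of length at most $2\ell+1$ in $G$. By our bound on the maximum degree,
$$|\Omega|\le 2ns^{4\ell+2}\le s^{4\ell+5}\mu.$$
For a $k$-colouring $\psi$ of $G[X]$, let $F(\psi)$ be the set of walks $w\in\Omega$ such that $\psi$ does not extend to a $k$-colouring of $G[X\cup V(w)]$.

Take any $J$ colourings $\phi_1,\dots,\phi_J$ of $G[X]$, and let $U$ and $A$ be as in the claim. Call a walk in $\Omega$ \emph{good} if it has odd length, lies in $U$ and has both ends in $A$. An extension of $\phi_h$ to a good walk could only use two colours on it, so it would give the two ends different colours. As $\phi_h$ is constant on $A$, every good walk belongs to all of $F(\phi_1),\dots,F(\phi_J)$.

Since $ct_{k-2}=cs^\eps\ge s^{\eps/2}$, the set $U$ is $s^{\eps/2}$-expanding. We also have $s^{\eps\ell/2}\mu\ge s\mu>\alpha$. So by Lemma \ref{lem:walk}, among any $\mu$ vertices of $A$ there is one at which a good walk starts. As $|A|\ge 3\mu$, there are at least $2\mu$ good walks.

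We may therefore apply Lemma \ref{lem:hit} to the sets $F(\psi)$, with $y=\mu$ and $N=k^{|X|}$. It gives a collection $Y$ of at most
$$2(\mu+|X|\log k)s^{\eps/3}+1=O(s^{2\eps/3}\mu)$$
walks which meets every $F(\psi)$. The set $X$ and the vertices of these walks induce a subgraph on at most $s^\eps\mu\le m$ vertices. No $k$-colouring of $G[X]$ extends to this subgraph, so it is not $k$-colourable.
\end{proof}

\section{Density and local chromatic number}\label{sec:lower}

We now turn to the lower bound, beginning with the reduction to our result on sparse graphs.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
By making $c$ small we may assume that $s=n/m$ is large. Let $d=(10^{-5}s)^{\frac{k-2}{k-1}}$ and let $G$ be the random graph on $n$ vertices with edge probability $d/n$.

Let $\gamma\ge 3/2$ and $v\le 10^{-5}nd^{-\frac{\gamma}{\gamma-1}}$. The probability that some $v$ vertices span at least $\gamma v$ edges is at most
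$$\binom nv\left(\frac{evd}{2\gamma n}\right)^{\gamma v}\le \left(e\,d^\gamma\left(\frac vn\right)^{\gamma-1}\right)^v\le 100^{-v}.$$
We use this with $\gamma=k-1$ and with $\gamma=3/2$. With probability at least $0.9$, every subgraph $H'$ on at most $m$ vertices has $e(H')\le (k-1)|H'|$, and every subgraph on at most $10^{-5}n/d^3$ vertices is $2$-degenerate, hence $3$-colourable.

Let $M=2\cdot 10^5d^3$ and $g=C\log M=O(\log s)$, with $C$ as in Theorem \ref{thm:sparse}. The expected number of cycles shorter than $g$ is at most $d^{g+1}=e^{O(\log^2s)}$, which is at most $n/10$ if $c$ is small. So with probability at least $0.8$ there are at most $n/2$ of them. Finally, the usual first moment estimate gives $\alpha(G)\le 3n\log d/d$ with probability at least $0.9$.

Fix a graph with all these properties. Choose one vertex on each cycle shorter than $g$ and delete all edges at these vertices. At least $n/2$ vertices were not chosen, and the graph they induce is unchanged. So the resulting $n$-vertex graph has chromatic number at least $d/(6\log d)$. Each of its subgraphs on at most $m$ vertices satisfies the assumptions of Theorem \ref{thm:sparse}, and so is $k$-colourable.
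\end{proof}

\subsection{Colouring sparse graphs of large girth}

By a theorem of Hakimi \cite{hakimi}, a graph in which every subgraph $H'$ has at most $(k-1)|H'|$ edges can be oriented with all out-degrees at most $k-1$. If this orientation were acyclic we could colour greedily. Our plan is to colour almost all vertices at random, keeping a few colours in reserve, and to repair the result greedily on a set which spans no directed cycle. That a random greedy colouring rarely gets stuck is a coupon collector estimate, much as in the work of Molloy \cite{molloy}. The main point is to stop the repairs from spreading, even though in-degrees can be huge compared to $k$.

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
Fix an orientation of $H$ with all out-degrees at most $k-1$. Let $w_j(v)$ be the number of directed walks of length $j$ which end at $v$, and put
$$\pi(v)=\sum_{j\ge0}(2k)^{-j}w_j(v).$$
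Since $\sum_v w_j(v)\le k^j|H|$, we have $\sum_v\pi(v)\le 2|H|$. Also, $\pi(v)\ge 1$ and
\begin{equation}\label{eq:pi}
\sum_{u\to v}\pi(u)=2k(\pi(v)-1)<2k\pi(v).
\end{equation}
Let $T=\{v:\pi(v)>M\}$ and $W=V(H)\setminus T$. Then $|T|\le 2|H|/M$, so we can colour $T$ with $3$ of our colours. We set aside $2$ further \emph{spare} colours, and use the remaining $a=k-5$ colours on $W$.

\medskip
\textbf{The random colouring.} Let the \emph{level} of $v\in W$ be $\lfloor\log_2\pi(v)\rfloor$. A neighbour $u$ of $v$ on the same or a higher level has $\pi(u)>\pi(v)/2$. By \eqref{eq:pi}, fewer than $4k$ in-neighbours have this property, so there are fewer than $5k$ such neighbours in total. In particular, each level splits into $5k$ independent sets. Listing these with higher levels first gives a partition of $W$ into independent sets $W_1,\dots,W_r$, where $r\le 5k(1+\log_2M)$.

Call $u$ a \emph{parent} of $v$ if they are adjacent and $u$ lies in an earlier set of this partition than $v$. The \emph{ancestors} of $v$ are $v$ itself and all vertices reached from it by repeatedly passing to a parent. Each vertex has fewer than $5k$ parents. So it has at most $(5k)^r$ ancestors, all within distance $r$ of it.

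If $u$ is a parent of $v$, then $\pi(v)<2\pi(u)$. Together with \eqref{eq:pi}, this shows that the sum of $\pi(v)$ over all $v$ having $u$ as a parent is at most $4k\pi(u)$. Iterating, and using $1\le\pi\le M$ on $W$, we see that $u$ is an ancestor of at most $(4k)^rM$ vertices. Hence each vertex of $W$ shares an ancestor with at most
$$B=(20k^2)^rM=M^{O(1)}$$
vertices.

Give each $v\in W$ an independent, uniformly random ordering of the $a$ colours. Going through $W_1,\dots,W_r$ in turn, assign to $v$ the first colour in its ordering which does not appear on its parents. If there is no such colour, leave $v$ \emph{blank}. This gives a proper colouring of the vertices which are not blank. What happens at $v$ depends only on the orderings of its ancestors. Let $\eta=e^{-k/150}$.

\begin{claim*}
Let $S\subseteq W$, and suppose that the set $F$ of all ancestors of vertices of $S$ induces a forest. Then the probability that all vertices of $S$ are blank is at most $\eta^{|S|}$.
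\end{claim*}
\begin{proof}
We use induction on $|S|$. Let $v$ be a vertex of $S$ in the last $W_i$ which meets $S$. Then $v$ is not a parent of any vertex of $F$, so each component of $H[F]-v$ is closed under taking parents. The outcomes on different components are therefore independent, and the distribution on each is invariant under permuting the colours. Both properties are preserved if we condition on which vertices of $F\setminus\{v\}$ are blank.

Since $H[F]$ is a forest, the parents of $v$ lie in distinct components. So after this conditioning, the parents which are not blank have independent and uniformly distributed colours. Vertex $v$ is blank only if all $a$ colours appear among them. The events that individual colours appear are negatively correlated \cite{DR}. Hence, as $k\ge10^4$, this has probability at most
$$\left(1-(1-1/a)^{5k}\right)^a\le\exp\left(-a\,e^{-5k/(a-1)}\right)\le \eta.$$
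Applying the induction hypothesis to $S\setminus\{v\}$ completes the proof.
\end{proof}

An \emph{out-tree} is a subtree of $H$ whose edges are all directed away from a root. We call it \emph{heavy} if more than a third of its vertices are blank. Let $L=O(\log M)$ be an integer with $L\ge 2$ and $2^L\ge 16LBM$. By choosing $C$ large, we may assume that the girth of $H$ is at least $4L+2r+2$.

\begin{claim*}
With positive probability there is no heavy out-tree $Q$ with $L\le |Q|\le 2L$.
\end{claim*}
\begin{proof}
For each out-tree $Q$ which meets $W$ and has $q\in[L,2L]$ vertices, let $E_Q$ be the event that it is heavy. All ancestors of vertices of $Q\cap W$ lie within distance $2L+r$ of the root, so they induce a forest. By the previous claim, $E_Q$ has probability at most $2^q\eta^{q/3}$.

Fix $v\in W$. The root of an out-tree on $q$ vertices containing $v$ can be chosen in at most $\sum_{j<q}w_j(v)\le (2k)^qM$ ways. Given the root, there are at most $4^q$ possible shapes, and at most $k^q$ ways to embed each. For $k\ge 10^4$ we have $16k^2\eta^{1/3}\le 1/2$. So the probabilities of all events $E_Q$ with $v\in Q$ sum to at most
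$$\sum_{q\ge L}(8k^2)^qM\cdot 2^q\eta^{q/3}\le 2^{1-L}M.$$

The event $E_Q$ is mutually independent of all $E_{Q'}$ such that no vertex of $Q'\cap W$ shares an ancestor with a vertex of $Q\cap W$. The probabilities of the other events, including $E_Q$ itself, sum to at most $2LB\cdot 2^{1-L}M\le 1/4$. The claim now follows from the Lov\'asz local lemma \cite[Lemma 5.1.1]{AS}, taking the parameter of each event to be twice its probability.
\end{proof}

\textbf{Repairing the colouring.} Fix an outcome given by this claim. Let $U$ initially be the set of blank vertices. As long as some vertex of $H$ has at least two out-neighbours in $U$ and an in-neighbour outside $U$, add this in-neighbour to $U$.

\begin{claim*}
The final set $U$ spans no directed cycle.
\end{claim*}
\begin{proof}
As the girth exceeds $4L$, distinct directed walks of length at most $2L$ from the same vertex end at distinct vertices. This ensures that all the unions below are out-trees whose pieces are vertex disjoint.

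We first show that every $u\in U$ is the root of an out-tree $Q_u$ with $|Q_u|<L$ and $|Q_u|\le 3b_u-2$, where $b_u$ is the number of blank vertices in $Q_u$. In particular, $Q_u$ is heavy. If $u$ is blank we take a single vertex. Otherwise $u$ was added because of edges $u\to w$, $w\to u'$ and $w\to u''$, where $u'\ne u''$ were already in $U$. Let $Q_u$ be the union of these three edges with $Q_{u'}$ and $Q_{u''}$. Then
$$|Q_u|=|Q_{u'}|+|Q_{u''}|+2\le \min(2L,\,3b_u-2).$$
So $Q_u$ is heavy, and by the previous claim it has fewer than $L$ vertices.

Now suppose that $u_1u_2\dots$ is a directed cycle in $U$. It has more than $4L$ vertices. Start with $Q=Q_{u_1}$. While $|Q|<L$, let $i$ be maximal such that the path $u_1\dots u_i$ is contained in $Q$, and add to $Q$ the edge $u_i\to u_{i+1}$ together with $Q_{u_{i+1}}$. Each step adds a heavy out-tree with fewer than $L$ vertices. So we end with a heavy out-tree satisfying $L\le|Q|\le 2L$, a contradiction.
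\end{proof}

Erase all colours on $U$. The vertices outside $U$ are properly coloured, and none of them has a spare colour. By the last claim, we can go through $U$ in an order in which every vertex comes after its out-neighbours in $U$.

If $u\in U$ has at most one out-neighbour in $U$, give it a spare colour which that out-neighbour does not have. This is allowed, since all its other coloured neighbours lie outside $U$. If $u$ has at least two out-neighbours in $U$, then all its in-neighbours belong to $U$ and are still uncoloured. So $u$ has at most $k-1$ coloured neighbours, and some colour is available for it. This completes the $k$-colouring of $H$.
\end{proof}

\textbf{Remark.} The constant $k-1$ in Theorem \ref{thm:sparse} is best possible. If it could be replaced by some $\gamma>k-1$, then the proof of Theorem \ref{thm:lower} would give the exponent $1-1/\gamma$, contradicting Theorem \ref{thm:upper}.

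\section{Concluding remarks and open problems}\label{sec:conc}

We have determined the exponent in Erd\H{o}s' problem when $m$ is linear in $n$ and $k$ is large. We did not try to optimise the constant $10^4$. However, our colouring procedure needs colours in reserve and a very small chance of getting stuck, so it cannot reach the smallest values of $k$. The most interesting remaining case is the one Erd\H{o}s started with.

\begin{qn}
Is it true that $\eps_3(t)=t^{-2+o(1)}$?
\end{qn}

Theorem \ref{thm:upper} gives $\eps_3(t)\le t^{-2+o(1)}$. For the other direction it would suffice to prove Theorem \ref{thm:sparse} for $k=3$. It would even be enough to do so with density $2-\delta$ for every $\delta>0$, and with the girth an arbitrary function of $\delta$ and $M$.

Our upper bound holds for all large $m$, while the lower bound needs $m\ge ne^{-c\sqrt{\log n}}$ in order to make the girth large. When $m$ is much smaller, short cycles cannot be removed from the random graph, and the answer might depend on more than the ratio $n/m$.

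\begin{qn}
For fixed large $k$, does $f(m,k,n)=(n/m)^{1-\frac1{k-1}+o(1)}$ also hold when $m=\sqrt n$?
\end{qn}

We close with a summary of the bounds on the exponent of $n/m$ in $f(m,k,n)$, for $m$ linear in $n$. The first two lower bounds are those which follow from \cite{KY}.

\begin{center}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{c|c|c|c}
 & $k=3$ & $4\le k<10^4$ & $k\ge 10^4$\\ \hline
lower bound & $\frac25$ & $1-\frac{2k}{(k+2)(k-1)}$ & $1-\frac1{k-1}$\\ \hline
upper bound & $\frac12$ & $1-\frac1{k-1}$ & $1-\frac1{k-1}$
\end{tabular}
\end{center}

\end{document}
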